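\documentclass[reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Swap-Free Path Qubit Fusion and the Optimal Photon Cost of Graph States on Multi-Qubit Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a path qubit fusion that preserves the polarization entanglement of the fused photons. For every even $n\ge4$ it gives an $n$-photon $2n$-qubit graph state with two ebits on every photon, using pair sources and beam splitters but no ancilla photons. We prove that two ebits is the maximum for four photons, and that entangled pairs of dimension three or more cannot be preserved without ancillas at any $n$. We also determine the cost of going further. If $n\ge3$ connected photons each carry $E$ ebits and have boundedly many neighbors, $\Theta(n2^E)$ detected photons are necessary and sufficient. For the square-lattice cluster state, multi-qubit encoding saves at most a constant factor in photon number.
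\end{abstract}

\maketitle

One-way quantum computation (1WQC) runs an algorithm by measuring the qubits of a graph state~\cite{RB}. Photonic graph states are commonly assembled by fusing~\cite{BR} photon pairs from spontaneous parametric down-conversion, and every additional pair lowers the count rate sharply. Lee \emph{et al.}~\cite{Lee} economized on photons by using both polarization and path qubits and fusing the path qubits of different photons. They obtained a four-photon seven-qubit graph state. Their gate also applies a controlled swap to the polarization qubits, so it is a pure fusion only on inputs that the swap leaves unchanged.

Later experiments have raised the number of qubits~\cite{Wang,Vigliar,Feng}. However, qubits can be added inside a photon without adding any entanglement between photons. A measure that cannot be inflated in this way is the entanglement $E_i$, in ebits, between photon $i$ and all the others. Table~\ref{t1} shows that these larger states still have $E_i=1$. Higher values have been reached with two photons, where no fusion is needed~\cite{Vallone}, and on two photons out of three~\cite{Hu}. Reference~\cite{Vigliar} also reports a four-photon state with all $E_i=2$, but that state retains the controlled swap. Its Schmidt rank between the two source pairs is five, so it is not a graph state. Known limits concern networks of particular post-selected gates~\cite{Adcock}, or Greenberger-Horne-Zeilinger (GHZ) and three-photon states~\cite{Krenn,Gu3,Chandran}. Gu \emph{et al.}~\cite{Gu3} asked which graph states pair sources can generate.

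\begin{table}[b]
\begin{tabular}{l c c c}
\hline\hline
state & photons & qubits & $E_i$\\
\hline
fused graph~\cite{Lee} & 4 & 7 & all 1\\
GHZ~\cite{Wang} & 6 & 18 & all 1\\
layered~\cite{Hu} & 3 + trigger & 5 & 2, 2, 1\\
star~\cite{Vigliar} & 4 & 8 & all 1\\
GHZ~\cite{Feng} & 4 & 16 & all 1\\
Theorem~\ref{th1} & any even $n\ge4$ & $2n$ & all 2\\
\hline\hline
\end{tabular}
\caption{Target states of earlier experiments and the states proposed here.}
\label{t1}
\end{table}

Our approach is to undo the exchange of polarization partners by entanglement swapping within the fusion itself. This doubles the entanglement of every photon relative to~\cite{Lee}, and it can be repeated along a chain of any length. We then prove that the scheme is optimal in two respects, and find how many photons are needed beyond its range. The results are theoretical. They hold for arbitrary interferometers and for pair sources entangled in any number of dimensions.

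We use the standard description of such setups~\cite{Krenn,Gu2,Hamilton}. Pair sources followed by linear optics produce a state proportional to $\exp(\frac12\sum M_{\mu\nu}a_\mu^\dagger a_\nu^\dagger)|\text{vac}\rangle$. By the Takagi decomposition, every complex symmetric matrix $M$ is attainable up to an overall scale. We post-select one photon in each of $N$ ports, which are disjoint sets of modes, and no photon elsewhere. Of these ports, $n$ carry the graph state. The other $N-n$ are ancilla ports, each with one specified mode. An ancilla mode with several counts is treated as several ports with equal couplings. The amplitude for finding photon $j$ in the mode $x_j$ is the multilinear form
\begin{equation}
\psi(x_1,\dots,x_n)=\sum_{\pi}\prod_{\{i,j\}\in\pi}M_{ij}(x_i,x_j),
\label{haf}
\end{equation}
where $\pi$ runs over the perfect matchings of the $N$ ports. The photon cost of a scheme is $N$.

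The fusion element, which we call a link, acts on four ports. Let $\epsilon_{ij}=|HV\rangle_{ij}-|VH\rangle_{ij}$ denote the polarization singlet. Two sources with amplitude $h$ emit singlets into the beams $(1,3)$ and $(2,4)$. A 50:50 non-polarizing beam splitter (NPBS) then mixes beams 3 and 4, so that
\begin{align}
M_{13}&=h\epsilon_{13}/\sqrt2, & M_{14}&=h\epsilon_{14}/\sqrt2,\nonumber\\
M_{23}&=-h\epsilon_{23}/\sqrt2, & M_{24}&=h\epsilon_{24}/\sqrt2 .
\end{align}
The classical Pl\"ucker identity for singlets gives the fourfold amplitude
\begin{equation}
\frac{h^2}{2}\,(\epsilon_{13}\epsilon_{24}-\epsilon_{14}\epsilon_{23})
=\frac{h^2}{2}\,\epsilon_{12}\epsilon_{34}.
\label{link}
\end{equation}
This is ordinary entanglement swapping~\cite{Swap}. Its use here is that the link delivers the same polarization state as two direct sources on $(1,2)$ and $(3,4)$, although it cannot deliver either of those pairs alone. We send the direct sources, with amplitude $g$, into path 0 and the link into path 1, and pump all four sources coherently. For $h=\sqrt2g$, fourfold coincidence selects
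\begin{equation}
g^2\,\epsilon_{12}\,\epsilon_{34}\otimes\big(|0000\rangle+|1111\rangle\big).
\label{four}
\end{equation}
The path qubits are fused, and each polarization qubit keeps its partner.

To extend the scheme, we arrange $n=2P$ photons in $P$ cells of two photons each, and write $\epsilon^{(t)}$ for the singlet of cell $t$.

\begin{theorem}\label{th1}
For every even $n\ge4$, the state $\bigotimes_t\epsilon^{(t)}\otimes\varphi$ can be post-selected exactly with $N=n$. The path state $\varphi$ can be the $n$-qubit GHZ state or the encoded linear cluster state
\begin{equation}
\sum_{z\in\{0,1\}^P}(-1)^{\sum_{t<P}z_t(1-z_{t+1})}\,|z_1z_1\rangle\cdots|z_Pz_P\rangle .
\label{clu}
\end{equation}
In both cases, operations on single photons give a connected $2n$-qubit graph state with $E_i=2$ for all $i$.
\end{theorem}

\begin{proof}
Place link $t$ between cells $t$ and $t+1$, and allow direct sources within cells. An even number of ports lies on each side of a link, so a perfect matching takes either zero or two pairs from it. Two pairs fill both adjacent cells. Equation~(\ref{haf}) is therefore a sum over tilings of the chain by single cells and linked neighbors. By Eq.~(\ref{link}), every tiling has the same polarization factor $\bigotimes_t\epsilon^{(t)}$.

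For the GHZ state, let link $t$ feed path $t\bmod2$ of its four ports, with $h=\sqrt2g$. Use direct sources only in cell 1, on path 0, and in cell $P$, on path $P\bmod2$. The tile covering cell 1 determines all the others. One tiling uses the even links and puts every photon in path 0. The other uses the odd links and puts every photon in path 1. Both have amplitude $g^P$.

For the cluster state, give every cell the direct source $g\,\epsilon^{(t)}\otimes(|00\rangle+|11\rangle)$. Let link $t$ feed path 1 of cell $t$ and path 0 of cell $t+1$, with $h=2ig$. Sources that feed the same path are aligned by path identity~\cite{PI}. Both photons of cell $t$ now take the same path $z_t$, and using link $t$ contributes the relative factor $\lambda_t=-2z_t(1-z_{t+1})$. Since $\lambda_t\lambda_{t+1}=0$, the sum over sets of non-overlapping links equals the sum over all sets of links. The amplitude is thus $g^P\prod_t(1+\lambda_t)$, which gives Eq.~(\ref{clu}).

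Single-qubit Clifford gates turn each singlet into an edge and $\varphi$ into a star or comb graph. A wave plate in one path of each photon adds an edge between its two qubits, making the whole graph connected. The reduced state of each photon is maximally mixed in four dimensions throughout.
\end{proof}

The GHZ version uses $n$ singlet sources and $n/2-1$ NPBSs. For $n=4$, the mean number of pairs per pulse is $\nu=4|g|^2+4|h|^2=12|g|^2$ to leading order. The probability of Eq.~(\ref{four}) is $8|g|^4=\nu^2/18$. Two Bell sources followed by a fusion with success probability $1/2$ give $\nu^2/8$. At equal total emission, the ideal rate is therefore $4/9$ of the conventional one.

The state~(\ref{four}) can be verified with two settings, following~\cite{Toth}. Its stabilizer has three generators made of $X$ operators and five made of $Z$ operators. If $P_X$ and $P_Z$ are the probabilities of satisfying all generators of each type, the fidelity obeys $F\ge P_X+P_Z-1$. A state in which some photon has Schmidt rank at most $r$ has $F\le r/4$. Hence $F>1/2$ excludes all mixtures of biseparable states and states with a rank-two photon, and $F>3/4$ certifies rank four on every photon.

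We next turn to optimality. Given a graph state and an assignment of its qubits to photons, two photons are \emph{neighbors}, written $i\sim j$, if an edge joins their qubits. From here on we assume that $n\ge3$ and that the resulting photon graph is connected. A photon is \emph{branching} if it has at least two neighbors.

The cut matrix of a set of qubits is the block of the adjacency matrix with rows inside the set and columns outside. If its rank over $\mathbb F_2$ is $\rho$, the graph state has $2^\rho$ equal Schmidt coefficients across the cut. A $Z$ measurement has a uniformly random outcome and deletes the measured vertex, up to $Z$ gates. Both facts are proved in~\cite{Hein}. In particular, $E_i$ is the rank of the cut matrix of photon $i$.

The next two lemmas adapt the rank method of algebraic complexity~\cite{NW}, with unequal local dimensions as in~\cite{LST}. A related bound for linear-optical measurements appears in~\cite{Cal}.

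\begin{lemma}\label{l1}
Let port $j$ in Eq.~(\ref{haf}) have dimension $r_j$, with $r_j=1$ for ancillas. The Schmidt rank between a set $I$ of $m$ ports and the rest is at most
\begin{equation}
R=\sum_{S\cap I=\emptyset,\ |S|\le m}\ \prod_{j\in S}r_j .
\label{R}
\end{equation}
For $m=1$ the term $S=\emptyset$ is omitted.
\end{lemma}

\begin{proof}
Group the matchings by the set $S$ of outside ports that are matched into $I$. Then $|S|\le m$, and $|S|=1$ if $m=1$. For fixed $S$, the sum is a function of the ports in $I\cup S$ times a function of the remaining ports. Expanding the first factor in a basis for $S$ gives at most $\prod_{j\in S}r_j$ product terms across the cut.
\end{proof}

\begin{lemma}\label{l2}
Let $I$ consist of $m$ branching photons at mutual distance at least three in the photon graph, each with $E_i\ge E\ge2$. There are integers $0\le\ell_j\le E-1$, summing to $E$ over the neighbors of each $i\in I$ and zero on all other ports outside $I$, with the following property. Every state~(\ref{haf}) has fidelity
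\begin{equation}
F\le R\,2^{-mE}
\label{FR}
\end{equation}
with the graph state, where $R$ is evaluated at $r_j=2^{\ell_j}$.
\end{lemma}

\begin{proof}
The cut matrix of $i\in I$ has nonzero columns in at least two photons. Some two nonzero columns from different photons are unequal, since otherwise all nonzero columns would coincide and $E_i$ would be 1. Extend these two to $E$ independent columns, and keep the corresponding qubits. Let $\ell_j$ count the kept qubits in photon $j$. The neighborhoods of the photons in $I$ are disjoint. The $\ell_j$ therefore have the stated form, and the cut matrix between $I$ and the kept qubits is block diagonal with rank $mE$.

Expand in the $Z$ basis of the $q$ qubits that are neither kept nor in $I$. The graph state becomes $2^{-q/2}\sum_z|z\rangle|G_z\rangle$, where each $G_z$ has $2^{mE}$ equal Schmidt coefficients. The normalized prepared state becomes $\sum_z|z\rangle|\psi_z\rangle$. Each $\psi_z$ again has the form~(\ref{haf}), with dimensions $2^{\ell_j}$ outside $I$. Lemma~\ref{l1} gives $|\langle G_z|\psi_z\rangle|^2\le R\,2^{-mE}\|\psi_z\|^2$. Summing over $z$ with the Cauchy-Schwarz inequality proves Eq.~(\ref{FR}).
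\end{proof}

\begin{theorem}\label{th2}
(a) Exact preparation of a graph state requires $2^{E_i-1}\le N-1$ for every $i$. With four detected photons, $E_i\le2$, and Eq.~(\ref{four}) attains this bound on all photons at once.

(b) Let $N=n$. Suppose that the post-selected state is $\bigotimes_t\Phi_t\otimes\varphi$, where $\varphi$ is any path state and $\Phi_t$ is a state of Schmidt rank at least three in another degree of freedom of cell $t$. Then $\varphi$ is a product over cells, so no fusion has occurred.
\end{theorem}

\begin{proof}
(a) Let $i$ be branching with $E=E_i\ge2$. Lemma~\ref{l2} with $m=1$ gives
\begin{equation}
2^E\le N-1+\sum_{j\ne i}(2^{\ell_j}-1)\le N-1+2^{E-1}.
\end{equation}
For the last step, note that $2^\ell-1$ is superadditive and convex. Over partitions of $E$ into at least two parts, the sum is thus largest for $(E-1,1)$. The case $E_i=1$ is trivial. If $i$ has only one neighbor $j$, then $j$ is branching. The nonzero part of the cut matrix of $i$ is a transposed submatrix of that of $j$, so $E_i\le E_j$.

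(b) We restrict to hyperplanes, as in slice-rank arguments~\cite{Tao}. Suppose that some cell, say cell 1 with photons 1 and 2, is entangled with the others in $\varphi$. Then there are path vectors $a,b,a',b'$ for which $\varphi(a,b,\cdot)$ and $\varphi(a',b',\cdot)$ are linearly independent. Choose $e_1,e_2,f_1,f_2$ with $\Phi_1(e_k,f_l)=\delta_{kl}$, and fix $x_1=a\otimes e_1+a'\otimes e_2$. For $j\ge2$, the kernel $H_j$ of $M_{1j}(x_1,\cdot)$ has codimension at most one. Every matching contains a factor $M_{1j}$, so $\psi(x_1,\cdot)$ vanishes on $H_2\times\dots\times H_n$.

The space $H_2$ contains a nonzero vector $x_2=\alpha\,b\otimes f_1+\alpha'\,b'\otimes f_2$. Inserting $x_1$ and $x_2$ leaves $\bigotimes_{t>1}\Phi_t\otimes\varphi'$, where
\begin{equation}
\varphi'=\alpha\,\varphi(a,b,\cdot)+\alpha'\varphi(a',b',\cdot)\ne0 .
\end{equation}
For $t>1$, let $T_t$ send a path state $w$ of cell $t$ to the restriction of $w\otimes\Phi_t$ to $H_{2t-1}\times H_{2t}$. If $w\ne0$, this bilinear form has rank at least three before restriction, and restriction lowers the rank by at most two. Each $T_t$ is therefore injective, and so is $\bigotimes_tT_t$. Hence $(\bigotimes_tT_t)\varphi'\ne0$, which contradicts the vanishing of $\psi$.
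\end{proof}

A fusion without ancillas can thus preserve one Bell pair in every cell, but not two. With ancillas, every graph state becomes accessible. Theorem~\ref{th2}(a) leaves open whether a single pool of about $2^E$ ancillas could serve all the photons. The next theorem shows that the costs add when the number of neighbors is bounded.

\begin{theorem}\label{th3}
(a) Every graph state can be post-selected exactly with
\begin{equation}
N\le6\sum_i2^{E_i}+6\sum_{i<j,\ i\sim j}E_iE_j .
\label{upper}
\end{equation}
(b) For a set $I$ as in Lemma~\ref{l2} with $E\ge12$, every scheme obeys
\begin{equation}
F\le\exp\big(4N2^{-E}-0.16\,m\big).
\label{lower}
\end{equation}
In particular, $F\ge0.9$ requires $N\ge m2^E/75$.

(c) Suppose that every photon has $E_i=E$ and at most $\delta$ neighbors. The least photon cost is $\Theta(n2^E)$, both for $F=1$ and for $F\ge0.9$, with constants depending only on $\delta$.
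\end{theorem}

\begin{proof}
The construction for (a) is given in the Supplementary Material.

(b) For $0<\tau\le1$, Eq.~(\ref{R}) gives $R\le\tau^{-m}\prod_{j\notin I}(1+\tau r_j)$. Taking $\tau=2^{2-E}$ in Eq.~(\ref{FR}),
\begin{equation}
F\le4^{-m}\prod_{j\notin I}\big(1+2^{2+\ell_j-E}\big).
\end{equation}
For each $i\in I$, set aside one neighbor with the largest $\ell_j$. Its factor is at most 3. The other neighbors of $i$ have $\ell_j\le E/2$, so convexity gives $2^{\ell_j}-1\le(2\ell_j/E)2^{E/2}$. These terms sum to at most $2^{E/2+1}$ for each $i$. The ports not set aside therefore have $\sum r_j\le N+m2^{E/2+1}$. Using $1+x\le e^x$ for them,
\begin{equation}
F\le(3/4)^m\exp\big(4N2^{-E}+8m2^{-E/2}\big).
\end{equation}
Equation~(\ref{lower}) follows from $\ln(4/3)-1/8>0.16$. If $F\ge0.9$, then $4N2^{-E}\ge0.16m-0.106\ge0.054m$, which gives the last claim.

(c) The upper bound follows from (a). Every photon is branching or has a branching neighbor, so at least $n/(\delta+1)$ photons are branching. A ball of radius two contains at most $\delta^2+1$ photons. A greedy choice thus gives $m\ge n/[(\delta+1)(\delta^2+1)]$. We apply (b) if $E\ge12$, and use $N\ge n$ otherwise.
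\end{proof}

Fidelity is linear in the density matrix, so Eq.~(\ref{lower}) also holds for mixtures. It therefore covers schemes that accept several detection patterns with at most $N$ photons each.

We apply these bounds to the square-lattice cluster state, the standard universal resource for 1WQC. The assignment of qubits to photons is arbitrary, and a photon may hold qubits from distant parts of the lattice. The standing assumption $n\ge3$ is needed because one pair with enough modes can hold any state.

\begin{theorem}\label{th4}
Let the $Q=L^2$ qubits of an $L\times L$ cluster state be shared among $n\ge3$ photons, with $1\le k_i\le Q/2$ qubits on photon $i$. There are absolute constants $c,c',\kappa>0$ such that $F\ge0.9$ requires
\begin{equation}
N\ge c\sum_i2^{\kappa\sqrt{k_i}}\ge c'Q .
\end{equation}
\end{theorem}

The proof is in the Supplementary Material. With one qubit per photon, Eq.~(\ref{upper}) gives $N\le24Q$, so the optimal cost is $\Theta(Q)$. If the lattice can be tiled by square blocks of $k$ qubits, that assignment has $E_i\le4\sqrt k$. The best cost with $k$ qubits on each photon is then $(Q/k)\,2^{\Theta(\sqrt k)}$, up to constant factors. Beyond a fixed block size, adding qubits to each photon raises the number of photons required.

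We have shown that path qubits can be fused without disturbing maximally entangled polarization qubits. To our knowledge, this gives the first ancilla-free scheme for connected graph states of unbounded size with two ebits on every photon. Its four-photon member needs four singlet sources and one NPBS, and it attains the maximum $E_i$ for four-photon graph states. The chains are one-dimensional and are not universal resources. For the square lattice, our bounds limit the saving from multi-qubit encoding to a constant factor, which we have not optimized. A larger saving requires resources outside Eq.~(\ref{haf}), such as quantum emitters or photon-photon interactions.

\clearpage
\begin{center}\textbf{Supplementary Material}\end{center}

\begin{proof}[Proof of Theorem~\ref{th3}(a)]
We describe $M$ as a weighted graph on the ports, with parallel edges adding. The basic element is a sign gadget. It follows the idea of Valiant's permanent gadgets~\cite{Valiant} and of the two-ancilla controlled-sign gate~\cite{Knill}.

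Let $aa'$ and $bb'$ be disjoint edges of weight 1 between ancilla ports. Add two ports $p,q$ and the edges $pq$, $pa$, $pa'$, $qb$, $qb'$ with weight 1. Also add the four edges between $\{a,a'\}$ and $\{b,b'\}$ with weight $-1$. For $S\subseteq\{a,a',b,b'\}$, let $\Gamma(S)$ be the total weight of matchings that cover exactly $S\cup\{p,q\}$ using these eleven edges. It vanishes for odd $|S|$, and
\begin{align}
\Gamma(\emptyset)&=\Gamma(\{a,a'\})=\Gamma(\{b,b'\})=1,\nonumber\\
\Gamma(\{a,b\})&=-1+1=0,\nonumber\\
\Gamma(\{a,a',b,b'\})&=(1+2)-4=-1 .
\end{align}
In each of the last two lines, the first term collects the matchings containing $pq$. The other mixed pairs vanish by symmetry. The gadget therefore reverses the sign of those original matchings that contain both $aa'$ and $bb'$, and has no other effect on Eq.~(\ref{haf}). Gadgets on different edges can be inserted one after another.

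We next reduce photon $i$ to $E_i$ bits. In the computational basis, the graph state has amplitudes
\begin{equation}
(-1)^{\sum_i f_i(x_i)+\sum_{i<j}x_i^TB_{ij}x_j},
\end{equation}
where $x_i$ lists the bits of photon $i$ and $f_i$ accounts for its internal edges. The cross terms depend on $x_i$ only modulo the left kernel of its cut matrix. Let $y_i=C_ix_i\in\mathbb F_2^{E_i}$ be coordinates on this quotient. The state is then
\begin{equation}
\sum_y(-1)^{f(y)}\bigotimes_i|\chi_i(y_i)\rangle ,
\label{red}
\end{equation}
where $|\chi_i(y_i)\rangle=\sum_{x:\,C_ix=y_i}(-1)^{f_i(x)}|x\rangle$. The function $f$ is a sum of $\mu\le\sum_{i<j,\,i\sim j}E_iE_j$ products of two bits from different photons. Define
\begin{equation}
|\hat\chi_i(u)\rangle=2^{-E_i}\sum_{y_i}(-1)^{u\cdot y_i}|\chi_i(y_i)\rangle .
\end{equation}

Represent each bit of $y$ by an even cycle of ancilla ports with unit weights. Its edges are labeled alternately 0 and 1, so its two perfect matchings represent the two bit values. Give the cycle one 1-edge for each gadget that will act on this bit. A cycle of length two is a double edge. For each term of $f$, insert a gadget between 1-edges of the two corresponding cycles. These gadgets produce the sign $(-1)^{f(y)}$.

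For photon $i$, put $d=2^{E_i}$. List $\mathbb F_2^{E_i}$ in Gray-code order $u_1=0,u_2,\dots,u_d$, so that $u_r$ and $u_{r+1}$ differ in one bit, numbered $c_r$. Take a path of ancilla ports $v_1,\dots,v_{2d-1}$ with unit weights. Join port $i$ to each $v_{2s-1}$ by an edge that puts photon $i$ in the state $|\hat\chi_i(u_s)\rangle$. Once this edge is chosen, the rest of the path has a unique perfect matching. That matching contains $v_{2r-1}v_{2r}$ exactly when $r<s$.

For each $r<d$, insert a gadget between $v_{2r-1}v_{2r}$ and an unused 1-edge in the cycle of bit $c_r$ of $y_i$. These gadgets give the sign
\begin{equation}
\prod_{r<s}(-1)^{y_{i,c_r}}=(-1)^{u_s\cdot y_i}.
\end{equation}
By Fourier inversion, the sum over $s$ puts photon $i$ in the state $|\chi_i(y_i)\rangle$. The sum over the matchings of all cycles is therefore Eq.~(\ref{red}).

It remains to count ports. Put $D=\sum_i2^{E_i}$. The paths and the $n$ output ports contribute $2D$. The gadgets contribute $2(D-n+\mu)$, and the cycles contribute $2(D-n+2\mu)$. The total is $6D-4n+6\mu$.
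\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
We first prove a bound for any connected qubit graph of maximum degree $\Delta$. Let $b_i$ be the number of edges leaving photon $i$, and put $\beta=1/(4\Delta^2)$. We claim that $F\ge0.9$ implies
\begin{equation}
\sum_i2^{\beta b_i/4}=O(N).
\label{area}
\end{equation}
All implicit constants depend only on $\Delta$.

A column basis of the cut matrix of photon $i$ has at most $\Delta E_i$ nonzero entries, and it meets every nonzero row. Each row has at most $\Delta$ nonzero entries. Hence
\begin{equation}
E_i\ge b_i/\Delta^2=4\beta b_i .
\label{Eb}
\end{equation}

Let $w(s)$ count the branching photons with $b_i\ge s$. Choose an integer $s\ge1$ that maximizes $w(s)2^{\beta s}$, and call the maximum $W$. We show that $W=O(N)$. Let $s_0$ be a sufficiently large constant. If $s\le s_0$, then $W\le2^{\beta s_0}N$, so assume $s>s_0$.

Call a branching photon heavy if $b_i>2s$. For $u>2s$, maximality gives $w(u)\le w(s)2^{-\beta(u-s)}\le w(s)2^{-\beta u/2}$. The number of photons that are heavy or have a heavy neighbor is thus at most
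\begin{equation}
\sum_{i\ \text{heavy}}(1+b_i)\le2w(s)\sum_{u>2s}u\,2^{-\beta u/2}\le\frac{w(s)}{2}.
\end{equation}
At least $w(s)/2$ branching photons therefore have $s\le b_i\le2s$ and no heavy neighbor. Each of them has at most $2s$ neighbors. Each of those neighbors also has at most $2s$ neighbors, since it is either non-branching or not heavy. At most $4s^2$ other photons then lie within distance two.

A greedy choice gives $m\ge w(s)/(10s^2)$ such photons at mutual distance at least three. By Eq.~(\ref{Eb}), Theorem~\ref{th3}(b) applies with $E=\lceil4\beta s\rceil\ge12$. It yields
\begin{equation}
N\ge\frac{w(s)\,2^{4\beta s}}{750\,s^2}\ge W .
\end{equation}
In both cases $W=O(N)$, and consequently
\begin{equation}
\sum_{j\ \text{branching}}2^{\beta b_j/2}\le\sum_{u\ge1}w(u)2^{\beta u/2}
\le W\sum_{u\ge1}2^{-\beta u/2}=O(N).
\end{equation}
A branching photon $j$ has at most $b_j$ non-branching neighbors, each with $b_i\le b_j$. Together with them it contributes at most $(1+b_j)2^{\beta b_j/4}=O(2^{\beta b_j/2})$ to Eq.~(\ref{area}). Every non-branching photon has a branching neighbor, so Eq.~(\ref{area}) follows.

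For the square lattice, $\Delta=4$. Suppose that the qubits of photon $i$ contain no complete row or column. Every row and column that meets them then contains an edge leaving the photon. The numbers of such rows and columns have product at least $k_i$, so $b_i\ge2\sqrt{k_i}$. Suppose instead that they contain a complete row. Then every column meets them, and at most $L/2$ columns are complete because $k_i\le L^2/2$. This gives $b_i\ge L/2\ge\sqrt{k_i/2}$, and the case of a complete column is the same.

Thus $b_i\ge\sqrt{k_i/2}$ always holds, and Eq.~(\ref{area}) gives the first inequality of the theorem. The second follows from $\sum_ik_i=Q$, because $2^{\kappa\sqrt k}/k$ is bounded below by a positive constant for $k\ge1$.
\end{proof}

\end{document}
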